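\documentclass[12pt]{article}
\usepackage[a4paper,margin=2.6cm]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks=true,allcolors=blue]{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{co}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{pr}[thm]{Proposition}
\newtheorem{definition}[thm]{Definition}
\newtheorem{remark}[thm]{Remark}

\newcommand{\E}{\mathbb E}
\newcommand{\R}{\mathbb R}
\newcommand{\T}{\mathbb T}
\newcommand{\D}{\mathbb D}
\newcommand{\cH}{\mathcal H}
\newcommand{\cN}{\mathcal N^+}
\newcommand{\cP}{\mathcal P}
\newcommand{\cR}{\mathcal R}
\newcommand{\mm}{\mathfrak m}
\newcommand{\CFB}{C_{\mathrm{FB}}}
\newcommand{\Cp}{C_{\mathrm{poly}}}
\newcommand{\IP}[2]{\langle #1,#2\rangle}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\re}{Re}

\title{Filter-Only Gaussian Feedback Capacity:\\ Arbitrary Noise and a Sharp Threshold for Attainment}
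\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Su, Xu and Han recently proved that strictly causal polynomial filters approach the feedback capacity of a scalar stationary Gaussian channel under the Paley--Wiener condition. We prove this filter-only formula for every multiple-input multiple-output channel with stationary Gaussian noise, with no hypothesis on the spectral measure, and give explicit linear codes with doubly exponentially small error probability at every rate below capacity. We then ask whether a single filter attains the scalar capacity, as Kim asserted. The assertion is false: there are smooth spectra, arbitrarily close to white, whose unique optimal input spends almost all of its power on the feedback-independent component. We find the exact threshold. Among nonwhite spectra bounded away from zero whose autocovariance tails are dominated in $\ell^2$ by a nonincreasing sequence $\rho_n$, a filter always attains capacity if and only if $\sum n^{-2}\log(1/\rho_n)=\infty$. Finally, for every nonwhite Paley--Wiener spectrum, we characterize the inputs whose independent component can be removed without changing the output spectrum or the power.
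\end{abstract}

\section{Introduction}\label{sec:intro}
We study the multiple-input multiple-output (MIMO) Gaussian channel
\begin{equation}\label{eq:channel}
Y_i=\Lambda X_i+Z_i,\qquad i=0,1,\ldots,
\end{equation}
in which $\Lambda$ is a real $d\times m$ matrix and $\{Z_i\}$ is a centered stationary Gaussian process in $\R^d$. The message $M$ is uniform on a finite set and independent of the noise. Feedback is noiseless, so $X_i\in\R^m$ may depend on $M$ and $Y_0,\ldots,Y_{i-1}$, or equivalently on $M$ and $Z_0,\ldots,Z_{i-1}$. The power of a code of length $n$ is $n^{-1}\sum_{i<n}\E|X_i|^2$. We write $\CFB(P)\in[0,\infty]$ for the supremum of the rates, in nats, achievable with power at most $P$.

For scalar noise satisfying the Paley--Wiener condition, Kim \cite[Theorem 3.2]{kim} turned the block formula of Cover and Pombra \cite{cp} into a supremum over an independent input spectrum $S_V$ and a strictly causal filter $B$. He also asserted that $S_V$ can be removed from a maximizer, and that it vanishes when the noise is nonwhite \cite[Corollary 4.4 and Remark 4.5]{kim}. Derpich and \O stergaard \cite{do} found a gap in the argument. For rational spectra, the removal assertion has since been proved by Fay and Sabag \cite{fs} and by Su, Xu and Han \cite{sxh}. The main theorem of \cite{sxh} shows moreover that polynomial filters with $S_V=0$ \emph{approach} capacity for every scalar Paley--Wiener spectrum. That paper asks whether $S_V$ vanishes at the maximizer for nonrational spectra, whether exact removal extends to them, and whether one can treat MIMO channels and construct explicit codes for general noise.

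We answer these questions as follows.
\begin{enumerate}
\item[1)] \emph{A sharp threshold for attainment (Section~\ref{sec:attain}):} Kim's assertions fail for some $C^\infty$ spectra bounded away from zero, and $S_V$ can carry a fraction of the power arbitrarily close to one (Theorem~\ref{thm:counter}). They hold under a quasianalyticity condition on the autocovariance (Theorem~\ref{thm:positive}), and no weaker bound on the autocovariance tails suffices (Corollary~\ref{co:threshold}).

\item[2)] \emph{The filter-only formula for arbitrary noise (Section~\ref{sec:main}):} Polynomial filters approach the capacity of every channel \eqref{eq:channel}. The spectral measure may be singular or rank deficient, and $\Lambda$ is arbitrary. Explicit codes achieve every smaller rate with doubly exponentially small error probability (Theorem~\ref{thm:main}).

\item[3)] \emph{Exact removal (Section~\ref{sec:removal}):} For every nonwhite Paley--Wiener spectrum and every admissible pair, we give a necessary and sufficient condition for one filter to reproduce both the output spectrum and the power (Theorem~\ref{thm:removal}).
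\end{enumerate}
Section~\ref{sec:example} exhibits a counterexample to Kim's assertions in which every quantity is explicit.

The closest earlier MIMO result is that of Sabag, Kostina and Hassibi \cite{skh}, who expressed the capacity for state-space noise as a finite-dimensional convex program. Our codes belong to the family begun by Schalkwijk and Kailath \cite{sk}. Higher-order versions for scalar rational noise appear in \cite{kim,le,fs}, and the link between their rate and unstable modes goes back to Elia \cite{elia}. The proof of the scalar formula in \cite{sxh} uses outer factors and Blaschke approximation. Ours does not factor the noise spectrum. It runs the white-noise Schalkwijk--Kailath filter at each frequency on a second time scale, and merges the two scales by a limit theorem of Boyd \cite{boyd}.

Sections~\ref{sub:model} and~\ref{sub:prelim} fix notation and state the results we quote. Section~\ref{sec:conclusion} lists what remains open. Appendix~\ref{app:bump} constructs a bump function, and Appendix~\ref{app:code} constructs the codes.

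\subsection{Filters, Pairs, and Variational Problems}\label{sub:model}
Let $\D$ be the open unit disk and $\mu$ the normalized Lebesgue measure on $\T=\partial\D$. Unmarked integrals are over $\T$. The spectral measure $\nu$ of the noise is defined by $\E[Z_iZ_l^\top]=\int z^{l-i}\,d\nu$, and $S_Z$ is the density of its absolutely continuous part. Put $f^\#(z)=\overline{f(\bar z)}$, with entrywise conjugation, and call $f$ \emph{symmetric} if $f^\#=f$. Spectral densities of real processes are symmetric. An analytic function is symmetric exactly when its Taylor coefficients are real.

A \emph{polynomial filter} is $B(z)=\sum_{k=1}^LB_kz^k$ with real $m\times d$ coefficients. Write
$$
\|B\|_\nu^2=\tr\int B\,d\nu\,B^*,\qquad \mm(Q)=\int\log|Q|\,d\mu .
$$
Thus $\|B\|_\nu^2=\E|\sum_kB_kZ_{i-k}|^2$. Define
\begin{equation}\label{eq:Cpoly}
\Cp(P)=\sup\bigl\{\mm(\det(I+\Lambda B)):\ B\text{ a polynomial filter},\ \|B\|_\nu^2\le P\bigr\}.
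\end{equation}

Sections~\ref{sec:attain}, \ref{sec:removal} and~\ref{sec:example} concern the scalar setting of \cite{kim,sxh}:
\begin{equation}\label{eq:PW}
d=m=1,\qquad \Lambda=1,\qquad d\nu=S_Z\,d\mu,\qquad \log S_Z\in L^1 .
\end{equation}
Then $S_Z=|H|^2$ for a symmetric outer function $H$ in the Hardy space $\cH^2$, with $H(0)>0$. The noise is \emph{nonwhite} if $S_Z$, or equivalently $H$, is nonconstant.

A \emph{pair} $(S_V,B)$ consists of a nonnegative even $S_V\in L^1$ and a symmetric analytic $B$ with $BH\in z\cH^2$. It is \emph{admissible} if also $B\in\cH^2$. Admissible pairs are those used in \cite{sxh}; the larger class allows all mean-square limits of polynomial filters. Set $F=(1+B)H$ and $S_Y=S_V+|F|^2$. The power and rate of the pair are
\begin{align}
\cP&=\int S_V\,d\mu+\|F-H\|_2^2=\int S_Y\,d\mu-2\re\IP FH+\|H\|_2^2,\label{eq:power}\\
\cR&=\frac12\int\log\frac{S_Y}{S_Z}\,d\mu ,\label{eq:rate}
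\end{align}
where $\IP fg=\int f\bar g\,d\mu$. Kim's theorem \cite[Theorem 3.2]{kim} states that, under \eqref{eq:PW},
\begin{equation}\label{eq:Kim}
\CFB(P)=\sup\{\cR(S_V,B):\ (S_V,B)\text{ admissible},\ \cP(S_V,B)\le P\}.
\end{equation}

\subsection{Preliminaries}\label{sub:prelim}
The following facts are in \cite{duren,garnett}. The Smirnov class $\cN$ is the algebra of quotients $u/v$ with $u,v\in\cH^\infty$ and $v$ outer. It is stable under division by outer functions, and $\cN\cap L^p=\cH^p$. A nonzero member of $\cN$ is nonzero almost everywhere on $\T$. A real-valued member of $\cH^1$ is constant. The polynomial multiples of an outer function in $\cH^2$ are dense in $\cH^2$. A \emph{Schur function} is an element of the closed unit ball of $\cH^\infty$, and for $f\in L^1$,
\begin{equation}\label{eq:duality}
\sup_{\vartheta\text{ Schur}}\re\int\vartheta f\,d\mu=\min_{k\in z\cH^1}\|f+k\|_1 .
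\end{equation}

Let $\Pi_nf=\sum_{k\ge n}\widehat f(k)z^k$ for $f\in L^2$. If $u\in\cH^\infty$, then $\Pi_n(\bar uf)=\Pi_n(\bar u\,\Pi_nf)$, so
\begin{equation}\label{eq:tail}
\|\Pi_n(\bar uf)\|_2\le\|u\|_\infty\|\Pi_nf\|_2 .
\end{equation}
Note that $\|\Pi_nS_Z\|_2$ is the $\ell^2$ norm of the noise autocovariance at lags $n$ and above. We use the convention $\log(1/0)=\infty$.

\begin{lem}[{Beurling \cite{beurling}; see \cite[Chapter VII.B]{koosis}}]\label{lem:beurling}
Let $f\in L^2$ satisfy $\sum_{n\ge1}n^{-2}\log(1/\|\Pi_nf\|_2)=\infty$. If $f$ vanishes on a set of positive measure, then $f=0$.
\end{lem}

\begin{lem}[{Szeg\H o's theorem; see \cite{hl,wm}}]\label{lem:szego}
Let $\sigma$ be a finite nonnegative $d\times d$ matrix measure on $\T$ whose absolutely continuous part has density $S$. Let $K_N$ be its block Toeplitz matrix with $N\times N$ blocks. Then $N^{-1}\log\det K_N\to\int\log\det S\,d\mu$. If $d=1$, then $\exp\int\log S\,d\mu$ is the infimum of $\int|p|^2d\sigma$ over polynomials with $p(0)=1$.
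\end{lem}

\begin{lem}[{Boyd \cite{boyd}; see also \cite{lawton}}]\label{lem:boyd}
For every nonzero Laurent polynomial $Q(z,w)$,
$$
\lim_{N\to\infty}\mm\bigl(Q(z,z^N)\bigr)=\iint\log|Q(z,w)|\,d\mu(w)\,d\mu(z).
$$
\end{lem}

\section{Maximizer Structure and the Threshold for Attainment}\label{sec:attain}
We first show that a maximizing pair always exists, and describe it by an equation that can be solved for the noise. The equation is a form of Kim's water-filling and orthogonality conditions \cite[Section IV]{kim}. The variable $BH$ was used by Liu and Han \cite{lh}, and uniqueness among admissible pairs is \cite[Proposition 2.1]{sxh}.

\begin{pr}\label{pr:opt}
Assume \eqref{eq:PW}, with $S_Z$ nonwhite, and let $P>0$. Among pairs of power at most $P$ there is exactly one of maximal rate. Its power is $P$ and its rate is $\CFB(P)$. A pair of power $P$ is this maximizer if and only if, for some $\lambda>0$,
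\begin{equation}\label{eq:KKT}
S_Y=\max\{\lambda,|F|^2\}\quad\text{and}\quad \Pi_1W=\Pi_1H,\qquad\text{where }W=\Bigl(1-\frac\lambda{S_Y}\Bigr)F .
\end{equation}
\end{pr}

\begin{proof}
Parametrize pairs by $(S_Y,F)$, subject to $F(0)=H(0)$ and $S_Y\ge|F|^2$. This set is convex, $\cP$ is affine on it, and $\cR$ is concave. Hence the supremum $c(P)$ of the rates at power at most $P$ is concave. It is finite by Jensen's inequality, since $\int S_Y\,d\mu\le2P+2\|H\|_2^2$. Taking $B=0$ and $S_V=P$ shows that it is unbounded. Thus $c$ is continuous and strictly increasing on $(0,\infty)$.

By \eqref{eq:Kim}, $c\ge\CFB$. Conversely, given a pair and $\delta>0$, choose polynomial filters with $B_nH\to BH$ in $\cH^2$; real coefficients are obtained by averaging $B_n$ with $B_n^\#$. The admissible pairs $(S_V+\delta,B_n)$ have powers tending to $\cP+\delta$. Their rates have a limit at least $\cR$, because $\log(\delta+\cdot)$ is Lipschitz on $[0,\infty)$. So $c(P')\le\CFB(P)$ for $P'<P$, and $c=\CFB$.

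\emph{Existence.} Pass to a subsequence of a maximizing sequence along which $F_n\to F$ weakly in $\cH^2$ and $S_{Y,n}\,d\mu\to\sigma$ weakly as measures. For continuous $u\ge0$,
$$
\int u|F|^2d\mu\le\liminf_n\int u|F_n|^2d\mu\le\int u\,d\sigma .
$$
So the density $S_Y$ of the absolutely continuous part of $\sigma$ is at least $|F|^2$. By \eqref{eq:power}, the resulting pair has power at most $P$. By Lemma~\ref{lem:szego}, $\exp\int\log S_Y\,d\mu$ is an infimum of weakly continuous functions of $\sigma$. Hence the rate is at least $c(P)$. Strict monotonicity of $c$ forces the power to equal $P$.

\emph{Necessity.} Let $1/(2\lambda)>0$ be a supergradient of $c$ at $P$. A maximizer then maximizes $2\lambda\cR-\cP$ over all pairs. Up to a constant, this functional is
$$
\int(\lambda\log S_Y-S_Y)\,d\mu+2\re\IP FH .
$$
For fixed $F$, the unique best choice is $S_Y=\max\{\lambda,|F|^2\}$. With $s=\max\{\lambda,|\zeta|^2\}$, the function $\zeta\mapsto s-\lambda\log s$ is $C^1$ on $\mathbb C$ with gradient $2(1-\lambda/s)\zeta$. Differentiating along $F+tz^k$, for $t\in\R$ and $k\ge1$, gives $\re\widehat W(k)=\re\widehat H(k)$. Both coefficients are real by symmetry, so \eqref{eq:KKT} holds.

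\emph{Sufficiency and uniqueness.} Assume \eqref{eq:KKT} and put $g=1-\lambda/S_Y\ge0$. Then $gS_Y=g|F|^2$. Let primes denote any other pair. Since $F'-F\in z\cH^2$, we have $\IP{F'-F}H=\IP{F'-F}{gF}$. The inequality $\log x\le x-1$ gives
\begin{align*}
2\lambda(\cR'-\cR)-(\cP'-\cP)&\le-\int g(S_Y'-S_Y)\,d\mu+2\re\int g(F'-F)\bar F\,d\mu\\
&=-\int g\bigl(S_V'+|F'-F|^2\bigr)d\mu\le0 .
\end{align*}
Thus $\cP'\le\cP$ implies $\cR'\le\cR$. Equality forces $S_Y'=S_Y$, and $F'=F$ on $\{g>0\}$. That set has positive measure, since otherwise $W=0$ and $H$ is constant. Hence $F'=F$.
\end{proof}

We write $(S_V^*,B^*)$ for the maximizer. The function $W$ vanishes wherever $S_V^*>0$, yet its positive Fourier coefficients are those of $H$. This motivates the next definition.

\begin{definition}
The spectrum $S_Z$ is \emph{locally causal} if it coincides, on some set of positive measure, with a symmetric function $h\in\cN$.
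\end{definition}

For nonwhite $S_Z$ this set cannot have full measure, since $h$ would then be a nonconstant real-valued member of $\cH^1$.

\begin{thm}\label{thm:positive}
Assume \eqref{eq:PW}, with $S_Z$ nonwhite, and let $P>0$.
\begin{enumerate}
\item[(i)] If $S_Z$ is not locally causal, then $S_V^*=0$.
\item[(ii)] The spectrum is not locally causal if $S_Z(e^{i\theta})$ is real analytic for $0<\theta<\pi$. The same is true if $S_Z\in L^2$ and
\begin{equation}\label{eq:QA}
\sum_{n\ge1}\frac1{n^2}\log\frac1{\|\Pi_nS_Z\|_2}=\infty .
\end{equation}
\item[(iii)] If $1/S_Z\in L^p$ for some $p>1$, the maximizer is admissible. If the maximizer is admissible and $S_V^*=0$, then $1/S_Z\in L^1$.
\end{enumerate}
\end{thm}

\begin{proof}
(i) By \eqref{eq:KKT}, $H-W=\bar K$ for a symmetric $K\in\cH^2$. Where $S_V^*>0$ we have $S_Y=\lambda$ and $W=0$. There $S_Z=H\bar H$ equals $HK\in\cH^1$.

(ii) Suppose that $S_Z=h$ on a set $E$ of positive measure, with $h\in\cN$ symmetric. In both cases we show that $S_Z=h$ almost everywhere, which is impossible.

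In the first case, $S_Z$ extends holomorphically to a neighborhood of the open upper semicircle. By symmetry we may take $E$ inside that semicircle. The Luzin--Privalov uniqueness theorem shows that the extension equals $h$ on a connected one-sided neighborhood of the semicircle in $\D$. So $S_Z=h$ almost everywhere on the upper semicircle, and by symmetry on the lower one.

In the second case, write $h=u/v$ with $u,v\in\cH^\infty$ and $v$ outer. The function $f=\bar vS_Z-\bar u\in L^2$ vanishes on $E$. By \eqref{eq:tail}, $\|\Pi_nf\|_2\le\|v\|_\infty\|\Pi_nS_Z\|_2$ for $n\ge1$. Lemma~\ref{lem:beurling} gives $f=0$.

(iii) We have $B^*H=F-H=\Pi_1(F-W)$ and $|F-W|=\lambda|F|/S_Y\le\sqrt\lambda$. By the M.~Riesz projection theorem, $B^*H\in L^q$ for every finite $q$. If $1/S_Z\in L^p$ with $p>1$, H\"older's inequality gives $B^*\in\cN\cap L^2=\cH^2$. Finally, if $S_V^*=0$ then $\lambda/S_Z\le|1+B^*|^2$, which is integrable when $B^*\in\cH^2$.
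\end{proof}

To construct counterexamples we read \eqref{eq:KKT} backwards: we choose $F$ and $\lambda$, and define $H=F(0)+\Pi_1W$. We need a classical kind of bump function (compare Ingham \cite{ingham}), constructed in Appendix~\ref{app:bump}.

\begin{lem}\label{lem:bump}
Let $(\rho_n)_{n\ge1}$ be positive and nonincreasing, with
\begin{equation}\label{eq:NQA}
\sum_{n\ge1}\frac1{n^2}\log\frac1{\rho_n}<\infty .
\end{equation}
For each $\varepsilon\in(0,1)$ there is a smooth even function $a\ge0$ on $\T$, supported in $|\theta|\le\varepsilon$, such that $0<\int a\,d\mu\le1$ and $\|\Pi_na\|_2\le\min\{\rho_n,e^{-\sqrt n}\}$ for all $n\ge1$.
\end{lem}

\begin{thm}\label{thm:counter}
Let $(\rho_n)$ be positive and nonincreasing and satisfy \eqref{eq:NQA}. For every $P>0$ and $\delta\in(0,1)$ there is a nonwhite spectrum $S_Z\in C^\infty(\T)$ with
$$
\|S_Z-1\|_\infty\le\delta,\qquad\|\Pi_nS_Z\|_2\le\rho_n\quad(n\ge1),
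$$
whose maximizer at power $P$ is admissible and satisfies $\int S_V^*\,d\mu\ge(1-\delta)P$. In particular, no pair $(0,B)$ of power at most $P$ has rate $\CFB(P)$.
\end{thm}

\begin{proof}
Let $0<\varepsilon<1/2$ and take $a$ from Lemma~\ref{lem:bump}. Let $0\le\chi\le1$ be smooth and even, equal to $1$ for $|\theta|\le\varepsilon$ and to $0$ for $2\varepsilon\le|\theta|\le\pi$. Put $\lambda=1+P$, and let $F$ be the outer function with $F(0)>0$ and
$$
|F|^2=1+P\chi+\varepsilon a .
$$
Then $F$ is bounded and symmetric, and $1/F$ is a Schur function. Since $\chi=1$ on the support of $a$, the choice $S_Y=\max\{\lambda,|F|^2\}$ gives
\begin{equation}\label{eq:construct}
S_Y=\lambda+\varepsilon a,\qquad S_V=P(1-\chi),\qquad W=\varepsilon a/\bar F .
\end{equation}
Define $H=F(0)+\Pi_1W$ and $S_Z=|H|^2$.

By \eqref{eq:tail}, $|\widehat H(n)|\le\varepsilon e^{-\sqrt n}$ for $n\ge1$. Hence $H$ is smooth on $\overline\D$ and $\|H-F(0)\|_\infty\le2\varepsilon<1\le F(0)$. So $H$ has no zeros in $\overline\D$, and it is the normalized outer factor of $S_Z$. It is symmetric. It is also nonconstant, since otherwise $\bar W$ would be a nonzero member of $\cH^2$ vanishing on an arc.

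Set $B=F/H-1\in z\cH^\infty$. The pair $(S_V,B)$ is admissible and satisfies \eqref{eq:KKT}. By Proposition~\ref{pr:opt}, it is the unique maximizer at the power
$$
P_\varepsilon=P\int(1-\chi)\,d\mu+\|F-H\|_2^2 .
$$

Next we estimate the autocovariance. The function $(H-W)\bar H$ has no positive Fourier coefficients. For $n\ge1$, therefore, \eqref{eq:construct} and \eqref{eq:tail} give
$$
\|\Pi_nS_Z\|_2=\|\Pi_n(W\bar H)\|_2=\varepsilon\bigl\|\Pi_n\bigl(a\,\overline{H/F}\bigr)\bigr\|_2\le\varepsilon\|H\|_\infty\rho_n .
$$

Now let $\varepsilon\to0$. We have $1\le F(0)^2\le\|F\|_2^2\le1+P\int\chi\,d\mu+\varepsilon\to1$. So $F\to1$ in $\cH^2$ and $H\to1$ uniformly. Consequently $P_\varepsilon\to P$ and $\int S_V\,d\mu\to P$. Multiplying $S_Z$, $S_V$ and $\lambda$ by $P/P_\varepsilon$, with $B$ fixed, preserves \eqref{eq:KKT} and makes the power exactly $P$. For small $\varepsilon$, the rescaled spectrum has all the stated properties. The last assertion follows from uniqueness.
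\end{proof}

For a positive nonincreasing sequence $\rho$, let $\mathcal C_\rho$ be the class of nonwhite spectra in $L^2$ that are bounded away from zero and satisfy $\|\Pi_nS_Z\|_2\le\rho_n$ for all $n\ge1$.

\begin{co}\label{co:threshold}
Fix $P>0$. The supremum in \eqref{eq:Kim} is attained by a pair $(0,B)$ for every $S_Z\in\mathcal C_\rho$ if and only if $\sum_{n\ge1}n^{-2}\log(1/\rho_n)=\infty$.
\end{co}

\begin{proof}
Apply Theorem~\ref{thm:positive} if the series diverges, and Theorem~\ref{thm:counter} if it converges.
\end{proof}

For example, tails of order $\exp(-n/\log n)$ force $S_V^*=0$, but tails of order $\exp(-n/\log^2n)$ do not.

\begin{remark}
These results compare with earlier work as follows.
\begin{itemize}
\item \emph{Relation to Kim \cite{kim}:} By Theorem~\ref{thm:counter}, the statements of Corollary 4.4 and Remark 4.5 there are false in general. So the step questioned in \cite{do} cannot be repaired without a further hypothesis.
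\item \emph{Relation to Su, Xu and Han \cite{sxh}:} Rational spectra are real analytic, so Theorem~\ref{thm:positive} contains their Proposition 2.3 and Theorem 2.4. It also covers noise with long memory. For instance, let $S_Z=|1-z|^{2\alpha}$ with $\alpha>-1/2$ and $\alpha\ne0$. Then $S_V^*=0$, and \eqref{eq:Kim} is attained exactly when $\alpha<1/2$.
\end{itemize}
\end{remark}

\section{The Filter-Only Formula for Arbitrary Stationary Noise}\label{sec:main}
Attainment by a filter thus depends on the regularity of the noise. Approximation by filters needs no assumption at all. In this section we drop \eqref{eq:PW}, and we do not use \eqref{eq:Kim}.

\begin{thm}\label{thm:main}
For every real $d\times m$ matrix $\Lambda$, every centered stationary Gaussian noise in $\R^d$, and every $P>0$,
$$
\CFB(P)=\Cp(P)\quad\text{in }[0,\infty].
$$
Each rate $0<R<\CFB(P)$ is achieved by the linear codes of Appendix~\ref{app:code}. Their maximal error probability is at most $\exp(-e^{cn})$ for some $c>0$ and all large blocklengths $n$.
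\end{thm}

Under \eqref{eq:PW}, the identity reduces to \cite[Theorem 3.1]{sxh}. The proof has three parts. Lemma~\ref{lem:stationary} bounds the information carried by a code by the rate of a stationary mixed input. Proposition~\ref{pr:twoscale} replaces that input by a polynomial filter. Proposition~\ref{pr:code} turns a polynomial filter into a code. The first two parts assume
\begin{equation}\label{eq:floor}
S_Z\succeq\varepsilon I\quad\text{a.e., for some }\varepsilon>0,
\end{equation}
and we remove this assumption at the end.

A \emph{mixed input} consists of a polynomial filter $B$ and an integrable symmetric $m\times m$ function $S_V\succeq0$. With $U=I+\Lambda B$, its power and rate are
$$
\cP=\|B\|_\nu^2+\int\tr S_V\,d\mu,\qquad
\cR=\frac12\int\log\frac{\det(US_ZU^*+\Lambda S_V\Lambda^\top)}{\det S_Z}\,d\mu .
$$
Under \eqref{eq:floor}, $\cR$ is finite and at least $\mm(\det U)\ge0$.

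\subsection{From Block Codes to Stationary Inputs}
The next lemma adapts Kim's method of repeating a block and shifting it at random \cite[Section III]{kim}.

\begin{lem}\label{lem:stationary}
Assume \eqref{eq:floor}. For every encoder of length $n$ and finite power $q$, there is a mixed input with $\cP\le q$ and $\cR\ge n^{-1}I(M;Y_0^{n-1})$.
\end{lem}

\begin{proof}
Extend the noise to all integer times. Run the encoder on each block $\{jn,\ldots,jn+n-1\}$ with an independent message, using only the noise of that block. Project $X_i$ orthogonally onto the linear span of the earlier noise coordinates in its block:
$$
X_i=\sum_{k=1}^{n-1}B_{i,k}Z_{i-k}+V_i .
$$
The real matrices $B_{i,k}$ are $n$-periodic in $i$. Since the noise is Gaussian, any $Z_l$ is a linear function of those earlier coordinates plus a centered remainder independent of them and of the messages. Hence $\E[V_iZ_l^\top]=0$ for all $l$.

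Let $\tau$ be uniform on $\{0,\ldots,n-1\}$ and independent of everything else. The process $(\tilde X_i,\tilde Z_i,\tilde Y_i)=(X_{i+\tau},Z_{i+\tau},Y_{i+\tau})$ is stationary. Put
$$
B_k=\frac1n\sum_{i=0}^{n-1}B_{i,k},\qquad\tilde V_i=\tilde X_i-\sum_kB_k\tilde Z_{i-k}.
$$
Stationarity of $Z$ gives $\E[\tilde V_i\tilde Z_l^\top]=0$ for all $i,l$. The second moments of $\tilde V$ have a spectral measure; let $S_V$ be the density of its absolutely continuous part. By orthogonality, $\cP(S_V,B)\le\E|\tilde X_0|^2=q$, and the corresponding density for $\tilde Y$ is $S_Y=US_ZU^*+\Lambda S_V\Lambda^\top$.

Fix $0\le t<n$ and let $J=\{t,\ldots,t+N-1\}$. Let $\mathbf M$ collect the messages of the blocks meeting $J$. These are independent, and $J$ contains at least $N/n-2$ whole blocks. So
$$
I(\mathbf M;Y_J)\ge(N/n-2)\,I(M;Y_0^{n-1}).
$$
Given $\mathbf M$ and $Z_0^{t-1}$, the vector $Y_J$ is $Z_J$ plus a strictly causal function of $Z_J$. Such a map preserves differential entropy $\mathsf h$. By Lemma~\ref{lem:szego},
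$$
\mathsf h(Y_J\mid\mathbf M)\ge\mathsf h(Z_J\mid Z_0^{t-1})=\frac N2\int\log\det(2\pi eS_Z)\,d\mu+o(N).
$$
The sum of the left sides of these two displays is $\mathsf h(Y_J)$.

The second-moment matrix $K_N$ of $\tilde Y_0^{N-1}$ is the average over $t$ of those of $Y_J$. By the Gaussian entropy bound and concavity of $\log\det$, the average of $\mathsf h(Y_J)$ over $t$ is at most
$$
\frac12\log\det(2\pi eK_N)=\frac N2\int\log\det(2\pi eS_Y)\,d\mu+o(N).
$$
Divide by $N$ and let $N\to\infty$.
\end{proof}

\subsection{Two-Scale Filters}
\begin{pr}\label{pr:twoscale}
Assume \eqref{eq:floor}. If a mixed input has power $q<P$, then its rate is at most $\Cp(P)$.
\end{pr}

\begin{proof}
\textbf{Step 1:} \emph{A filter in a second variable.} Since $\det U(0)=1$, the polynomial $\det U$ has finitely many zeros. Choose a conjugation-invariant $\mu$-null set that contains its zeros on $\T$, carries the singular part of $\nu$, and outside which \eqref{eq:floor} holds. Outside this set define, for $k\ge1$,
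$$
A=S_Z^{-1/2}U^{-1}\Lambda S_V^{1/2},\qquad\Gamma=(I+AA^*)^{1/2},\qquad D_k=-S_V^{1/2}A^*\Gamma^{-k}S_Z^{-1/2}.
$$
On the null set put $D_k=0$. Each $D_k$ is a measurable symmetric $m\times d$ function.

We have $s^2\sum_{k\ge1}(1+s^2)^{-k}=1$ for $s>0$. The singular value decomposition therefore shows that $\sum_{k\ge1}A^*\Gamma^{-2k}A$ is the orthogonal projection onto the range of $A^*$. Hence
\begin{equation}\label{eq:Dpower}
\sum_{k\ge1}\|D_k\|_\nu^2=\int\tr\Bigl(S_V^{1/2}\sum_{k\ge1}A^*\Gamma^{-2k}A\,S_V^{1/2}\Bigr)d\mu\le\int\tr S_V\,d\mu .
\end{equation}

Let $\gamma_1(z),\ldots,\gamma_d(z)\ge1$ be the eigenvalues of $\Gamma(z)$. For $w\in\D$,
$$
U+\Lambda\sum_{k\ge1}w^kD_k=US_Z^{1/2}\Bigl(I-(\Gamma^2-I)\sum_{k\ge1}w^k\Gamma^{-k}\Bigr)S_Z^{-1/2}.
$$
The determinant of this matrix is
\begin{equation}\label{eq:Q}
Q(z,w)=\det U(z)\prod_{l=1}^d\frac{1-\gamma_lw}{1-w/\gamma_l}.
\end{equation}
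Its zeros in $w\in\D$ are the points $1/\gamma_l$ with $\gamma_l>1$. Moreover $US_ZU^*+\Lambda S_V\Lambda^\top=US_Z^{1/2}\Gamma^2S_Z^{1/2}U^*$, so
\begin{equation}\label{eq:Rgamma}
\cR=\int\Bigl(\log|\det U|+\sum_l\log\gamma_l\Bigr)d\mu .
\end{equation}

\textbf{Step 2:} \emph{Polynomial approximation.} Laurent polynomials are dense for $\|\cdot\|_\nu$: first truncate to a bounded function, then approximate in $L^2(\tr\nu)$. The map $f\mapsto f^\#$ is an isometry, so symmetric functions have symmetric approximants. For each $j$, choose Laurent polynomials $D_{1,j},\ldots,D_{j,j}$ with real coefficients such that
\begin{equation}\label{eq:Dapprox}
\sum_{k\le j}\|D_{k,j}-D_k\|_\nu\le2^{-j}.
\end{equation}
Put $Q_j(z,w)=\det\bigl(U(z)+\Lambda\sum_{k\le j}w^kD_{k,j}(z)\bigr)$. By \eqref{eq:floor} and \eqref{eq:Dapprox}, $\sum_{k\le j}|D_{k,j}(z)-D_k(z)|\to0$ for almost every $z$. For such $z$, $Q_j(z,\cdot)\to Q(z,\cdot)$ locally uniformly in $\D$.

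Since $Q_j(z,0)=\det U(z)$, Jensen's formula gives
$$
\int\log|Q_j(z,w)|\,d\mu(w)=\log|\det U(z)|+\sum_{\omega\in\D:\,Q_j(z,\omega)=0}\log\frac1{|\omega|},
$$
with zeros counted by multiplicity. The right side is at least the integrable function $\log|\det U(z)|$. By Hurwitz's theorem and \eqref{eq:Q}, its lower limit is at least the integrand in \eqref{eq:Rgamma}. Fatou's lemma yields
\begin{equation}\label{eq:fatou}
\liminf_{j\to\infty}\iint\log|Q_j|\,d\mu\,d\mu\ge\cR .
\end{equation}

\textbf{Step 3:} \emph{Merging the two scales.} For fixed $j$ and large $N$,
$$
B^{j,N}(z)=B(z)+\sum_{k\le j}z^{Nk}D_{k,j}(z)
$$
is a polynomial filter, and $\det(I+\Lambda B^{j,N})=Q_j(z,z^N)$.

The $D_k$ vanish on a set carrying the singular part of $\nu$. So every cross term in $\|B+\sum_{k\le j}z^{Nk}D_k\|_\nu^2$ is a Fourier coefficient of a fixed $L^1(\mu)$ function, at a nonzero multiple of $N$. These terms tend to zero as $N\to\infty$. By \eqref{eq:Dpower} and \eqref{eq:Dapprox},
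$$
\limsup_{N\to\infty}\|B^{j,N}\|_\nu\le\sqrt q+2^{-j},
$$
which is less than $\sqrt P$ for large $j$. For such $j$, Lemma~\ref{lem:boyd} gives $\Cp(P)\ge\iint\log|Q_j|\,d\mu\,d\mu$. Now apply \eqref{eq:fatou}.
\end{proof}

\subsection{Linear Codes and Proof of Theorem~\ref{thm:main}}
\begin{pr}\label{pr:code}
For any channel \eqref{eq:channel} and any $0<R<\Cp(P)$, there is $c>0$ with the following property. For all large $n$ there is a linear feedback code of length $n$ with at least $e^{nR}$ messages, power at most $P$, and maximal error probability at most $\exp(-e^{cn})$.
\end{pr}

Appendix~\ref{app:code} contains the construction and the proof.

\begin{proof}[Proof of Theorem~\ref{thm:main}]
By Proposition~\ref{pr:code}, it remains to show that $\CFB(P)\le\Cp(P)$. Fix $0<t<1$ and an encoder $X_i=f_i(M,Z_0^{i-1})$ of length $n$ and power at most $tP$.

Choose bounded functions $f_{i,l}$, continuous in the noise variables, with $f_{i,l}(M,Z_0^{i-1})\to X_i$ in mean square as $l\to\infty$. Let $\Xi$ be an independent standard white Gaussian noise in $\R^d$, and put $Z^{(l)}=Z+\sqrt{\varepsilon_l}\,\Xi$. If $\varepsilon_l\downarrow0$ fast enough, the convergence persists with $Z^{(l)}$ in place of $Z$. Regard $(f_{i,l})_i$ as an encoder for the noise $Z^{(l)}$, with output block $Y^{(l)}$. Its power is less than $P$ for large $l$, and $(M,Y^{(l)})\to(M,Y_0^{n-1})$ in law.

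The noise $Z^{(l)}$ has spectral measure $\nu+\varepsilon_lI\mu$. It satisfies \eqref{eq:floor}, and a filter that meets the power constraint for it also meets the constraint for $\nu$. Lemma~\ref{lem:stationary} and Proposition~\ref{pr:twoscale} therefore give $I(M;Y^{(l)})\le n\Cp(P)$, where $\Cp$ refers to the original noise. Mutual information is lower semicontinuous under convergence in law, so
$$
I(M;Y_0^{n-1})\le n\Cp(P).
$$
By Fano's inequality, $\CFB(tP)\le\Cp(P)$. Padding codes with zero inputs shows that $t\CFB(P)\le\CFB(tP)$. Let $t\uparrow1$.
\end{proof}

\section{Exact Removal of the Independent Component}\label{sec:removal}
We return to the scalar setting \eqref{eq:PW}. Call an admissible pair \emph{removable} if some admissible pair $(0,\widetilde B)$ has the same output spectrum and the same power. For rational noise, this holds exactly when $S_V/S_Z\in L^1$ \cite[Theorem 4.4]{sxh}. In general there is precisely one further obstruction.

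\begin{thm}\label{thm:removal}
Assume \eqref{eq:PW}, with $S_Z$ nonwhite. Let $(S_V,B)$ be admissible, and suppose that $E=\{S_V>0\}$ has positive measure. The pair is removable if and only if both of the following hold:
\begin{enumerate}
\item[(a)] $S_V/S_Z\in L^1$;
\item[(b)] there is no symmetric $h\in\cN$ and sign $\sigma\in\{\pm1\}$ for which $\sigma(1+B)(S_Z-h)$ is integrable, nonnegative on $\T$, and zero on $E$, almost everywhere.
\end{enumerate}
\end{thm}

\begin{proof}
Removability gives $S_V/S_Z=|1+\widetilde B|^2-|1+B|^2\in L^1$. We therefore assume (a) throughout.

We use the parametrization of \cite[Lemma 3.2]{sxh}. Since $|F|^2\le S_Y\in L^1$, there is a symmetric outer $G\in\cH^2$ with $|G|^2=S_Y$ and $G(0)>0$. The quotient $\phi=F/G$ is a symmetric Schur function, with $|\phi|<1$ exactly on $E$. So $c=\phi(0)$ lies in $(0,1)$. Let $\mathcal S_c$ be the set of symmetric Schur functions with value $c$ at the origin, and put $\mathcal L(\vartheta)=\IP{\vartheta G}H$. On $\mathcal S_c$, this functional is real and continuous for locally uniform convergence.

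By (a), $G/H\in\cN\cap L^2=\cH^2$. The formula $1+\widetilde B=\vartheta G/H$ thus matches the admissible pairs $(0,\widetilde B)$ having output spectrum $S_Y$ with the inner functions $\vartheta\in\mathcal S_c$. By \eqref{eq:power}, the pair is removable if and only if
\begin{equation}\label{eq:inner}
\mathcal L(\vartheta)=\mathcal L(\phi)\quad\text{for some inner }\vartheta\in\mathcal S_c .
\end{equation}

\emph{Necessity of (b).} Suppose that $h$ and $\sigma$ as in (b) exist, and set $\kappa=\sigma(G/H)(S_Z-h)$. Then $\phi\kappa$ is the function in (b). Since $\phi\ne0$ almost everywhere, $\kappa=0$ on $E$. Since $|\phi|=1$ off $E$, we get $\phi\kappa=|\kappa|\in L^1$. Consequently $k=Gh/H=G\bar H-\sigma\kappa$ lies in $\cN\cap L^1=\cH^1$, and
$$
\int\vartheta\kappa\,d\mu=\sigma\mathcal L(\vartheta)-\sigma ck(0),\qquad\vartheta\in\mathcal S_c .
$$
If $\vartheta$ satisfies \eqref{eq:inner}, then $\int\vartheta\kappa\,d\mu=\int|\kappa|\,d\mu$, so $\vartheta=\phi$ on $\{\kappa\ne0\}$. That set has positive measure because $S_Z$ is nonwhite. Thus $\phi=\vartheta$ is inner, contradicting $\mu(E)>0$.

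\emph{Sufficiency of (b).} For $(s_1,\ldots,s_N)\in[-1,1]^N$, put $s_0=c$ and define
$$
\vartheta_{N+1}=1,\qquad\vartheta_j=\frac{s_j+z\vartheta_{j+1}}{1+s_jz\vartheta_{j+1}}\quad(j=N,\ldots,0).
$$
Then $\vartheta_0\in\mathcal S_c$ is a finite Blaschke product that depends continuously on the parameters. The images of these cubes are connected and increase with $N$, so their union $\mathcal B$ is connected. By Schur's algorithm \cite{garnett}, any finite initial segment of the Taylor series of a member of $\mathcal S_c$ is matched by a member of $\mathcal B$; the parameters are real by symmetry. So $\mathcal B$ is dense in $\mathcal S_c$. Hence $\mathcal L(\mathcal B)$ contains the interior of the interval $\mathcal L(\mathcal S_c)$.

Suppose that \eqref{eq:inner} fails. Then $\phi$ maximizes $\sigma\mathcal L$ on $\mathcal S_c$ for some sign $\sigma$. The function $x\mapsto\sup_{\mathcal S_x}\sigma\mathcal L$ is concave on $[-1,1]$, so it has a supergradient $t$ at the interior point $c$. Put $f=\sigma G\bar H-t$. Then $\phi$ maximizes $\re\int\vartheta f\,d\mu$ over symmetric Schur functions. Since $f$ is symmetric, averaging $\vartheta$ with $\vartheta^\#$ shows that $\phi$ is a maximizer over all Schur functions.

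By \eqref{eq:duality}, there is $k\in z\cH^1$ with $\int\phi(f+k)\,d\mu=\|f+k\|_1$. Averaging $k$ with $k^\#$, we may take it symmetric. It follows that $\phi(f+k)=|f+k|$ almost everywhere, and so $f+k=0$ on $E$. For $h=\sigma(t-k)H/G\in\cN$ we obtain
$$
\sigma(1+B)(S_Z-h)=\phi(f+k)=|f+k| ,
$$
which violates (b).
\end{proof}

\begin{co}\label{co:removal}
Assume \eqref{eq:PW}. If $S_Z$ is not locally causal, an admissible pair is removable if and only if $S_V/S_Z\in L^1$. Moreover, all admissible pairs are removable for all $S_Z\in\mathcal C_\rho$ if and only if $\sum_{n\ge1}n^{-2}\log(1/\rho_n)=\infty$.
\end{co}

\begin{proof}
Pairs with $S_V=0$ are trivially removable. Otherwise, a failure of (b) gives $S_Z=h$ on $E$, because $1+B\ne0$ almost everywhere. This proves the first claim. With Theorem~\ref{thm:positive}(ii), it also settles the divergent case of the second. In the convergent case, the maximizer of Theorem~\ref{thm:counter} is not removable.
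\end{proof}

\begin{remark}
The obstruction already occurs without feedback. Let a nonwhite $S_Z$ attain its minimum $s>0$ on a set of positive measure. Take $B=0$ and a nonzero $S_V$ supported on that set. Then $h=s$ violates (b), so this pair is not removable, although (a) holds.
\end{remark}

\section{An Explicit Channel with No Optimal Filter}\label{sec:example}
If we give up smoothness, the construction of Theorem~\ref{thm:counter} can be carried out with a first-degree polynomial $F$. Let $a(e^{i\theta})=\max\{\cos\theta,0\}$. Its positive Fourier coefficients are
$$
\widehat a(1)=\frac14,\qquad\widehat a(2j)=\frac{(-1)^{j+1}}{\pi(4j^2-1)},\qquad\widehat a(2j+1)=0\qquad(j\ge1).
$$

\begin{pr}\label{pr:example}
Put $h_k=\sum_{j\ge0}(-1/2)^j\,\widehat a(k+j)$, and let
$$
H(z)=1+\sum_{k\ge1}h_kz^k,\qquad P=\frac1\pi+\Bigl(\frac12-h_1\Bigr)^2+\sum_{k\ge2}h_k^2 .
$$
The spectrum $S_Z=|H|^2$ is continuous, nonwhite, and at least $4/25$. Its unique maximizer at power $P$ is the admissible pair
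$$
S_V^*(e^{i\theta})=\max\{-\cos\theta,0\},\qquad B^*(z)=\frac{1+z/2}{H(z)}-1,
$$
and $\CFB(P)=\frac12\int\log(5/4+a)\,d\mu$.
\end{pr}

\begin{proof}
Since $\sum_{n\ge2}|\widehat a(n)|=1/(2\pi)$, we have
$$
\sum_{k\ge1}|h_k|\le\frac14+\frac1\pi<\frac35,\qquad h_1\ge\frac14-\frac1{4\pi}>0 .
$$
So $H$ is nonconstant and continuous, with $|H|\ge2/5$ on $\overline\D$. In particular it is outer. For the stated pair, $F=1+z/2$ and $|F|^2=5/4+\cos\theta$. With $\lambda=5/4$ we get $S_Y=\lambda+a=\max\{\lambda,|F|^2\}$ and
$$
W=\frac a{\bar F}=a\sum_{j\ge0}\Bigl(-\frac12\Bigr)^jz^{-j}.
$$
Thus $\widehat W(k)=h_k$ for $k\ge1$, which is \eqref{eq:KKT}. The power equals $P$ by \eqref{eq:power}, and Proposition~\ref{pr:opt} applies. The capacity formula follows from $\int\log S_Z\,d\mu=2\log H(0)=0$.
\end{proof}

\section{Conclusion}\label{sec:conclusion}
The filter-only capacity formula holds for every stationary Gaussian MIMO channel, and explicit linear codes achieve it (Theorem~\ref{thm:main}). Its supremum cannot in general be replaced by a maximum, even for smooth scalar spectra close to white (Theorem~\ref{thm:counter}). In terms of autocovariance tails, both attainment by a filter and exact removal are governed by the divergence of $\sum n^{-2}\log(1/\rho_n)$ (Corollaries~\ref{co:threshold} and~\ref{co:removal}).

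Three questions are not settled here. Theorem~\ref{thm:positive}(iii) does not decide whether $1/S_Z\in L^1$ alone makes the maximizer admissible. Our counterexamples are built for a prescribed power, and we have not described the set of powers at which a fixed spectrum has $S_V^*\ne0$. Finally, our results on attainment and removal are scalar, and their MIMO counterparts remain to be found.

\section*{Appendices}
\appendix
\section{Proof of Lemma~\ref{lem:bump}}\label{app:bump}
\begin{proof}
Put $p(n)=\log^+(1/\rho_n)+2\sqrt n$ and $m_j=\lceil p(2^{j+1})\rceil$. The function $p$ is nondecreasing and $\sum p(n)/n^2<\infty$, so $\sum m_j2^{-j}<\infty$. Choose $j_0$ with $e\sum_{j\ge j_0}m_j2^{-j}\le\varepsilon$.

For each $j\ge j_0$, take $m_j$ random variables uniform on $[-e2^{-j},e2^{-j}]$, all independent. The law of their total sum is even and supported in $[-\varepsilon,\varepsilon]$. If $2^j\le n<2^{j+1}$ with $j\ge j_0$, each variable of group $j$ has characteristic function of modulus at most $1/e$ at $n$. The $n$th Fourier coefficient of the law is then at most $e^{-m_j}\le e^{-p(n)}$ in modulus.

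So the law has a smooth density $a_0\ge0$ with respect to $\mu$, and $|\widehat a_0(n)|\le Ce^{-p(n)}$ for all $n\ge1$. By monotonicity,
$$
\|\Pi_na_0\|_2\le C\min\{\rho_n,1\}\,e^{-\sqrt n}\Bigl(\sum_{k\ge1}e^{-2\sqrt k}\Bigr)^{1/2}.
$$
A small positive multiple of $a_0$ has the required properties.
\end{proof}

\section{Proof of Proposition~\ref{pr:code}}\label{app:code}
The encoder adds a short message signal to the filtered past noise. The decoder evaluates the generating function of the output at the zeros of $\det(I+\Lambda B)$, where the noise cancels up to an exponentially small term.

\begin{proof}
\textbf{Step 1:} \emph{Choice of the filter.} Choose a polynomial filter $B$, of degree at most $L$, with $\|B\|_\nu^2\le P$ and $\mm(\det U)>R$, where $U=I+\Lambda B$. By Jensen's formula and continuity of roots, $\mm(\det U)$ is continuous in the coefficients of $B$. After shrinking $B$ slightly, we may assume $\|B\|_\nu^2<P$.

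We may also assume that $\det U$ has simple zeros. Indeed, $\Lambda$ has rank $r\ge1$ because $R>0$. Write $\Lambda=\Lambda_1\Lambda_2$, with factors of sizes $d\times r$ and $r\times m$. Then $\det U=\det(I_r+\Lambda_2B\Lambda_1)$ has degree at most $rL$. Its discriminant is a polynomial in the coefficients of $B$. It is not identically zero, since we can arrange $\Lambda_2B\Lambda_1=z^L\operatorname{diag}(1,\ldots,r)$. So an arbitrarily small real perturbation of $B$ makes the zeros simple.

Let $\mathcal A$ be the set of zeros of $\det U$ in $\D$, and let $k=|\mathcal A|$. This set is invariant under conjugation and does not contain $0$, and $\mm(\det U)=\sum_{\alpha\in\mathcal A}\log(1/|\alpha|)$. Fix $t\in(0,1)$ with $t\,\mm(\det U)\ge R$.

For each $\alpha\in\mathcal A$, choose a nonzero row vector $\ell_\alpha$ with $\ell_\alpha U(\alpha)=0$. Since $\ell_\alpha=-\ell_\alpha\Lambda B(\alpha)$, we have $\ell_\alpha\Lambda\ne0$. Choose $v\in\R^m$ with $c_\alpha=\ell_\alpha\Lambda v\ne0$ for every $\alpha\in\mathcal A$.

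\textbf{Step 2:} \emph{Encoding.} A real polynomial $p(z)=\sum_{i<k}p_iz^i$ is determined by $k$ free real coordinates: $p(\alpha)$ for real $\alpha\in\mathcal A$, and the real and imaginary parts of $p(\alpha)$ for $\alpha\in\mathcal A$ in the upper half-plane. Put $n_\alpha=\lceil|\alpha|^{-tn}\rceil$. The messages are the polynomials whose coordinates at each $\alpha$ lie in $\{j/n_\alpha:0\le j<n_\alpha\}$. There are $\prod_{\alpha\in\mathcal A}n_\alpha\ge e^{nR}$ of them, and their coefficients are bounded uniformly in $n$.

With $p_i=0$ for $i\ge k$, transmit
$$
X_i=p_iv+\sum_{s=1}^{\min\{i,L\}}B_sZ_{i-s},\qquad0\le i<n .
$$
For $i\ge\max\{k,L\}$ we have $\E|X_i|^2=\|B\|_\nu^2<P$, and the earlier terms are bounded. So the power constraint holds for large $n$, for every message.

\textbf{Step 3:} \emph{Decoding.} Write $U(z)=\sum_{s=0}^LU_sz^s$, so that $Y_i=p_i\Lambda v+\sum_{s=0}^{\min\{i,L\}}U_sZ_{i-s}$. Since $\ell_\alpha U(\alpha)=0$, for $n\ge\max\{k,L\}$ we have
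$$
\frac1{c_\alpha}\sum_{i=0}^{n-1}\alpha^i\ell_\alpha Y_i=p(\alpha)-\frac1{c_\alpha}\sum_{l=n-L}^{n-1}\ \sum_{s=n-l}^{L}\alpha^{l+s}\ell_\alpha U_sZ_l .
$$
The decoder computes the left side and rounds each coordinate to its grid. The error term does not depend on the message. Its real and imaginary parts are centered Gaussian variables with standard deviation $O(|\alpha|^n)$, whereas the grid spacing is at least $|\alpha|^{tn}/2$. With $\beta=\max_{\alpha\in\mathcal A}|\alpha|<1$, the maximal error probability is therefore at most
$$
2k\exp\bigl(-c'\beta^{-2(1-t)n}\bigr)
$$
for some $c'>0$. This proves the proposition for any $0<c<2(1-t)\log(1/\beta)$.
\end{proof}

\end{document}
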